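\documentclass[12pt,british]{amsart}
\usepackage{babel}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[An explicit punctured parabolic cylinder]{An explicit punctured parabolic cylinder in $\C^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of J.~Reppekus: an automorphism of $\C^{2}$ can rotate a line irrationally while the orbits approaching that line from outside form a parabolic cylinder biholomorphic to $\C\times\C^{*}$. Our automorphism is an explicit composition of elementary maps. In suitable coordinates it differs from an isometry by a summable error, so that a single limit provides the biholomorphism, the normal form and all limit maps. The proof uses no density property, no blow-up and no earlier construction of a multiply connected basin.
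\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a holomorphic automorphism of $\C^{2}$. A point belongs to the \emph{Fatou set} of $F$ if the iterates are normal near it, that is, if every subsequence of $\{F^{n}\}_{n}$ has a further subsequence converging locally uniformly to a holomorphic map into $\C^{2}$, called a \emph{limit map}, or to infinity. A \emph{Fatou component} is a connected component $V$ of this set. It is \emph{invariant} if $F(V)=V$, and \emph{non-recurrent} if no orbit in $V$ accumulates at a point of $V$.

For polynomial automorphisms with small Jacobian, the invariant non-recurrent components with bounded orbits are basins of semi-parabolic fixed points \cite{LP}, and these are copies of $\C^{2}$ \cite{Ueda}. Transcendental automorphisms allow more. Bracci, Raissy and Stens{\o}nes \cite{BRS} found a component biholomorphic to $\C\times\C^{*}$ that is attracted to a boundary point. Jupiter and Lilov \cite{JL} found non-recurrent components whose limit maps have rank one. Boc~Thaler, Bracci and Peters \cite{BBP} singled out the following class of such components and constructed members of it biholomorphic to $\C^{2}$.

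\begin{defn}
For $p\in\C^{2}$, let $\omega_{F}(p)\subseteq\C^{2}$ be the set of accumulation points of the forward orbit of $p$. For $X\subseteq\C^{2}$, let
\[
\omega_{F}(X):=\bigcup_{p\in X}\omega_{F}(p),\qquad W^{s}(X):=\{p\in\C^{2}\mid\emptyset\neq\omega_{F}(p)\subseteq X\}
\]
be its \emph{$\omega$-limit set} and its \emph{stable set}.
\end{defn}

\begin{defn}\label{def:cyl}
A \emph{parabolic cylinder} is an invariant non-recurrent Fatou component $V$ with three properties:
\begin{enumerate}
\item some isolated fixed point of $F$ lies in the closure of $\omega_{F}(V)$;
\item $F|_{V}$ is conjugate to $(z,w)\mapsto(z+1,w)$ by an injective holomorphic map $V\to\C^{2}$;
\item every limit map on $V$ has one-dimensional image.
\end{enumerate}
\end{defn}

Reppekus \cite[Theorem~1.4]{Rep} showed that a parabolic cylinder and its limit set can both be punctured. (For endomorphisms, punctured limit sets had appeared in \cite{BFP}.) We reprove his theorem with different examples. Write $\cC:=\C\times\{0\}$ and $\cC^{*}:=\C^{*}\times\{0\}$. A number $\lambda\in S^{1}$, not a root of unity, is a \emph{Brjuno number} if
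\begin{equation}\label{eq:brjuno}
\sum_{j\ge0}2^{-j}\log\frac{2}{\delta(2^{j})}<\infty,\qquad\text{where }\delta(m):=\min_{1\le k\le m}|\lambda^{k}-1|.
\end{equation}
An example is $\lambda=e^{2\pi i\sqrt{2}}$, for which $1/\delta(m)=O(m)$.

\begin{thm}\label{thm:main}
For every Brjuno number $\lambda$ there are automorphisms $F(x,y)=(x_{1},y_{1})$ of $\C^{2}$ with
\begin{equation}\label{eq:form}
x_{1}=\lambda x+O(y^{3}),\qquad\frac{1}{y_{1}}=\lambda\Bigl(\frac{1}{y}+x\Bigr)+O(y^{2}).
\end{equation}
Each of them acts on $\cC$ as the irrational rotation $x\mapsto\lambda x$ and has a parabolic cylinder $\Omega$, biholomorphic to $\C\times\C^{*}$, such that $\cC\subseteq\partial\Omega$ and
\begin{enumerate}
\item $W^{s}(\cC)=\Omega\cup\cC$;
\item $\omega_{F}(\Omega)=\cC^{*}$, every limit map on $\Omega$ has image $\cC^{*}$, and the limit maps are exactly the maps obtained from any one of them by postcomposing with the rotations of $\cC^{*}$.
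\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Rep} the stable set is described as the set of orbits approaching $\cC$, and the condition $\omega_{F}(p)\neq\emptyset$ is left implicit. It only discards orbits tending to infinity. We do not assume that orbits in $W^{s}(\cC)$ are bounded.
\end{rem}

The proof in \cite{Rep} starts from the basin of \cite{BRS}. It makes an axis invariant by Varolin's results on the density property \cite{Var1,Var2}, and then blows up the fixed point. The coordinates on $\Omega$ are obtained by correcting those of \cite{BRS}; a more direct construction is given in \cite{Rep2}. The stable set comes from a classification of orbits in \cite{Rep2}, which rests on an extension of P\"oschel's theorem \cite{Poe}.

We use none of these steps. Without the error terms, \eqref{eq:form} is the birational map $(x,y)\mapsto(\lambda x,\overline{\lambda}y/(1+xy))$. In the coordinates $(U,x)$, where $U=1/(xy)$, this is the isometry
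\[
T(U,x):=(U+1,\lambda x)
\]
of $\C\times\C^{*}$. The error terms are small enough for $T^{-n}\circ F^{n}$ to converge, with no logarithmic or square-root corrections. Small divisors enter only to rule out orbits converging to the origin. For that we need one classical Siegel disc, whose existence we also prove.

Several ideas are borrowed. Explicit compositions of elementary maps along an invariant line were used in \cite{JL,BBP}. Limits of the form $T^{-n}\circ F^{n}$ go back to Koenigs and Fatou, and uniformise attracting basins in \cite{RR}. Treating the resonant monomial $xy$ as a parabolic variable is the method of \cite{BZ}, and normalising along Siegel discs to control stable orbits comes from \cite{BRS,Rep2}. The use of the identity principle in Proposition~\ref{prop:fatou}, and Corollary~\ref{cor:translation}, follow \cite{Rep}.

\subsection*{Outline}

Section~\ref{sec:family} gives the formula for $F$. In Section~\ref{sec:fatou} we compare $F$ with $T$, define $\Omega$, and show that it is a Fatou component with $W^{s}(\cC)=\Omega\cup\cC$. Section~\ref{sec:coordinates} maps $\Omega$ onto $\C\times\C^{*}$, and Section~\ref{sec:limits} reads off the limit maps. The appendix constructs the Siegel disc.

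\subsection*{Conventions}

We use the maximum norm on $\C^{2}$ and set $\Lambda:=\diag(\lambda,\overline{\lambda})$. The orbit of $p=(x,y)$ is written $p_{n}=(x_{n},y_{n}):=F^{n}(p)$. In expansions of maps, $O(g)$ stands for a holomorphic multiple of $g$; in \eqref{eq:form} and in Section~\ref{sec:family} the factor is entire. For sequences, $O$ and $o$ have their usual meaning.

\section{The family of automorphisms}\label{sec:family}

Consider the group of automorphisms $(x,y)\mapsto(x',y')$ of $\C^{2}$ that fix $\cC$ pointwise and satisfy $\partial y'/\partial y=1$ on $\cC$. For these, $y'/y$ is entire and has no zeros, so
\[
x'=x+P(x)y+O(y^{2}),\qquad\frac{1}{y'}=\frac{1}{y}+Q(x)+O(y)
\]
with entire functions $P$ and $Q$. We call $(P,Q)$ the \emph{type} of the automorphism. Substitution shows that types add under composition, and that conjugation by $\iota(x,y):=(x,-y)$ changes the sign of the type.

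For $c,t\in\C$ and an integer $k\ge1$, we use the classical maps
\begin{align*}
S_{t}(x,y)&:=(x+ty,\,y),\\
E_{k,c,t}(x,y)&:=\bigl(c+(x-c)e^{tv},\,ye^{-ktv}\bigr),\qquad v:=(x-c)^{k}y.
\end{align*}
Since $E_{k,c,t}$ preserves $v$, it is an automorphism with inverse $E_{k,c,-t}$. The type of $S_{t}$ is $(t,0)$, and that of $E_{k,c,t}$ is $\bigl(t(x-c)^{k+1},kt(x-c)^{k}\bigr)$.

\begin{prop}\label{prop:example}
Let
\[
H:=E_{2,-1,1/4}\circ E_{2,1,-1/4}\circ E_{1,0,-3/2}\circ S_{-1/2}.
\]
Then $F:=\Lambda\circ H\circ\iota\circ H^{-1}\circ\iota$ has the form \eqref{eq:form}.
\end{prop}

\begin{proof}
The type of $H$ is given by
\begin{align*}
P&=\tfrac14(x+1)^{3}-\tfrac14(x-1)^{3}-\tfrac32x^{2}-\tfrac12=0,\\
Q&=\tfrac12(x+1)^{2}-\tfrac12(x-1)^{2}-\tfrac32x=\tfrac12x.
\end{align*}
The map $\iota\circ H^{-1}\circ\iota$ has the same type. Hence $G:=H\circ\iota\circ H^{-1}\circ\iota$ has type $(0,x)$, that is,
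\[
x'=x+a(x)y^{2}+O(y^{3}),\qquad\frac{1}{y'}=\frac{1}{y}+x+b(x)y+O(y^{2})
\]
for some entire functions $a$ and $b$. Applying $G\circ\iota$ twice gives a map $(x,y)\mapsto(x'',y'')$ with
\[
x''=x+2a(x)y^{2}+O(y^{3}),\qquad\frac{1}{y''}=\frac{1}{y}+2b(x)y+O(y^{2}).
\]
But $G\circ\iota=H\circ\iota\circ H^{-1}$ is an involution. So $a=b=0$, and $F=\Lambda\circ G$ satisfies \eqref{eq:form}.
\end{proof}

\begin{rem}
The map $\iota\circ H^{-1}\circ\iota$ consists of the four factors of $H$ in reverse order. Gaining an order of accuracy from a palindromic composition is a familiar device in numerical analysis \cite{Strang}.
\end{rem}

From now on, $\lambda$ is a Brjuno number and $F$ is any automorphism of the form \eqref{eq:form}. Then $F(x,0)=(\lambda x,0)$, we have $F^{-1}(\cC)=\cC$, and $DF=\Lambda$ at every point of $\cC$.

\section{The Fatou component}\label{sec:fatou}

On $(\C^{*})^{2}$ we use the coordinates $\kappa(x,y):=(U,x)$, where $U=1/(xy)$. We write $U_{n}:=1/(x_{n}y_{n})$, read as $\infty$ if $x_{n}=0$. For integers $M\ge2$, let $A_{M}:=\{x\in\C\mid1/M\le|x|\le M\}$.

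For $x\in A_{2M}$ and small $y\neq0$, equation \eqref{eq:form} gives $x_{1}\neq0$ and
\[
U_{1}=\frac{1/y+x+O(y^{2})}{x(1+O(y^{3}))}=U+1+O(y^{2}).
\]
Since $|y|\le2M/|U|$, there are constants $C_{M}>0$ and $R_{M}\ge3$ such that
\begin{equation}\label{eq:step}
\|\kappa(F(p))-T(\kappa(p))\|\le C_{M}|U|^{-2}\qquad\text{if }x\in A_{2M}\text{ and }R_{M}\le|U|<\infty.
\end{equation}
We enlarge $R_{M}$ so that $16C_{M}/R_{M}\le1/(2M)$. The bound in \eqref{eq:step} is then at most $1/2$. An orbit follows $T$ for as long as $|U|$ stays large:

\begin{lem}\label{lem:follow}
Let $R\ge R_{M}$, and let $p\notin\cC$ satisfy $x\in A_{M}$ and $|U_{j}|\ge R$ for $0\le j<n$. Then $x_{0},\dots,x_{n}\in A_{2M}$, we have $|U_{j+1}-U_{j}-1|\le1/2$ for $j<n$, and
\begin{equation}\label{eq:follow}
\|T^{-n}(\kappa(p_{n}))-\kappa(p)\|\le16C_{M}/R.
\end{equation}
\end{lem}

\begin{proof}
By induction on $n$ we may assume $x_{0},\dots,x_{n-1}\in A_{2M}$, so that \eqref{eq:step} applies at $p_{0},\dots,p_{n-1}$. This gives $|U_{j+1}-U_{j}-1|\le1/2$, and so $\Re U_{j}$ grows by at least $1/2$ at each step. Thus for each integer $k\ge0$, at most four indices $j<n$ satisfy $k\le|\Re U_{j}|<k+1$. Therefore
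\[
\sum_{j<n}|U_{j}|^{-2}\le4\sum_{k\ge0}\max\{R,k\}^{-2}\le\frac{16}{R}.
\]
As $T$ is an isometry, adding the errors \eqref{eq:step} yields \eqref{eq:follow}. In particular $\bigl||x_{n}|-|x|\bigr|\le1/(2M)$, so $x_{n}\in A_{2M}$.
\end{proof}

Now define
\[
B_{M}:=\{p\in(\C^{*})^{2}\mid1/M<|x|<M,\ \Re U>R_{M}\},\qquad\Omega:=\bigcup_{M\ge2}\bigcup_{n\ge0}F^{-n}(B_{M}).
\]
For $p\in B_{M}$, induction shows that Lemma~\ref{lem:follow} applies with $R=\Re U$ for every $n$, and that
\begin{equation}\label{eq:basin}
x_{n}\in A_{2M},\qquad\Re U_{n}\ge\Re U+n/2.
\end{equation}

\begin{lem}\label{lem:omega}
The set $\Omega$ is a domain disjoint from $\cC$, and $F(\Omega)=\Omega$. On $\Omega$ the iterates are locally uniformly bounded and $y_{n}\to0$ locally uniformly.
\end{lem}

\begin{proof}
The sets $F^{-n}(B_{M})$ are open, connected and disjoint from $\cC$. Any two of them meet: by \eqref{eq:follow}, the whole forward orbit of $\kappa^{-1}(t,1)$ lies in $B_{M}\cap B_{M'}$ once $t>0$ is large. By \eqref{eq:basin}, an orbit starting in $B_{M}$ eventually stays in $B_{3M}$, so $F(\Omega)=\Omega$. The last assertion also follows from \eqref{eq:basin}, since $|y_{n}|\le2M/|U_{n}|$.
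\end{proof}

The estimates so far say nothing about orbits converging to the origin. To exclude these, we use the following case of P\"oschel's theorem \cite{Poe}, which is proved in Appendix~\ref{sec:disc}.

\begin{lem}\label{lem:disc}
Let $f(p)=\Lambda p+O(\|p\|^{2})$ be a holomorphic germ at the origin of $\C^{2}$. Then there is a holomorphic germ $\gamma(t)=(0,t)+O(t^{2})$ with $f(\gamma(t))=\gamma(\overline{\lambda}t)$.
\end{lem}

\begin{prop}\label{prop:origin}
If $p_{n}\to(0,0)$, then $p=(0,0)$.
\end{prop}

\begin{proof}
We work near the origin, where \eqref{eq:form} implies
\begin{equation}\label{eq:local}
x_{1}=\lambda x+O(y^{2}),\qquad y_{1}=\overline{\lambda}y\bigl(1-xy+O(y^{2})\bigr).
\end{equation}
This form is preserved by changes of coordinates $(x+O(y^{2}),y+O(y^{3}))$. We make two such changes.

By \eqref{eq:form}, $F$ has no quadratic terms. Comparing coefficients of $t^{2}$, we see that the germ given by Lemma~\ref{lem:disc} is $\gamma(t)=(0,t)+O(t^{3})$. After conjugating by $(x,y)\mapsto(x,0)+\gamma(y)$, we have $F(0,y)=(0,\overline{\lambda}y)$. Both error terms in \eqref{eq:local} are then divisible by $x$. In particular $x_{1}=\lambda xe^{a(x,y)}$ with $a=O(y^{2})$.

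Write $a(0,y)=\sum_{k\ge2}a_{k}y^{k}$. The terms of the series \eqref{eq:brjuno} tend to zero, so $|\lambda^{k}-1|^{1/k}\to1$. Hence $b(y):=\sum_{k\ge2}a_{k}y^{k}/(\overline{\lambda}^{k}-1)$ converges near $0$, and $b(\overline{\lambda}y)-b(y)=a(0,y)$. Taking $xe^{-b(y)}$ as the new first coordinate replaces $a$ by $a(x,y)+b(y)-b(y_{1})$, which is $O(y^{2})$ and vanishes for $x=0$. With $u:=xy$ we arrive at
\begin{equation}\label{eq:normal}
x_{1}=\lambda x\bigl(1+O(uy)\bigr),\qquad y_{1}=\overline{\lambda}y\bigl(1-u+O(uy)\bigr).
\end{equation}

Suppose that $p\neq(0,0)$ and $p_{n}\to(0,0)$. Since $F$ rotates both axes, $u_{n}:=x_{n}y_{n}$ is non-zero for large $n$. By \eqref{eq:normal}, $1/u_{n+1}=1/u_{n}+1+o(1)$, so $nu_{n}\to1$. It follows that $|y_{n+1}/y_{n}|=1-1/n+o(1/n)$, and hence $y_{n}=O(n^{-1/2})$. Thus $\sum|u_{n}y_{n}|<\infty$. By the first equation in \eqref{eq:normal}, $|x_{n}|$ has a non-zero limit, a contradiction.
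\end{proof}

\begin{prop}\label{prop:fatou}
We have $W^{s}(\cC)=\Omega\cup\cC$, and $\Omega$ is a Fatou component.
\end{prop}

\begin{proof}
Lemma~\ref{lem:omega} gives $\Omega\cup\cC\subseteq W^{s}(\cC)$. Conversely, let $p\in W^{s}(\cC)\setminus\cC$.

Suppose first that $\omega_{F}(p)=\{(0,0)\}$, and let $D$ be an open ball around the origin. The orbit visits $D$ infinitely often and the compact set $F(\overline{D})\setminus D$ only finitely often, so it eventually stays in $D$. Thus $p_{n}\to(0,0)$, contrary to Proposition~\ref{prop:origin}.

So $\omega_{F}(p)$ contains a point $(x_{*},0)$ with $1/M<|x_{*}|<M$ for some $M$. The set
\[
K:=\{x\in A_{2M},\ R_{M}-2\le|U|\le R_{M}\}
\]
is compact and disjoint from $\cC$, so the orbit visits it only finitely often. Choose $m$, later than all these visits, with $x_{m}\in A_{M}$ and $|U_{m}|\ge R_{M}$. If there were a first $n>m$ with $|U_{n}|<R_{M}$, then Lemma~\ref{lem:follow}, applied to $p_{m}$, would give $p_{n}\in K$. Hence there is no such $n$, and the lemma shows that $x_{n}\in A_{2M}$ for all $n\ge m$ and $\Re U_{n}\to+\infty$. So $p_{n}\in B_{3M}$ for large $n$, and $p\in\Omega$.

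By Lemma~\ref{lem:omega} and Montel's theorem, $\Omega$ lies in a Fatou component $V$, and no subsequence of the iterates tends to infinity on $V$. The second component of any limit map vanishes on $\Omega$, hence on $V$. Therefore $V\subseteq W^{s}(\cC)=\Omega\cup\cC$, and $y_{n}\to0$ locally uniformly on $V$. Consequently $\partial y_{n}/\partial y\to0$ on $V$, whereas $\partial y_{n}/\partial y=\overline{\lambda}^{n}$ on $\cC$. So $V$ does not meet $\cC$, and $V=\Omega$.
\end{proof}

\section{Cylinder coordinates}\label{sec:coordinates}

Both coordinates on $\Omega$ come from the sequence
\[
\Phi_{n}:=T^{-n}\circ\kappa\circ F^{n},\qquad\Phi_{n}(p)=(U_{n}-n,\lambda^{-n}x_{n}).
\]

\begin{prop}\label{prop:coordinates}
The maps $\Phi_{n}$ converge locally uniformly on $\Omega$ to a biholomorphism $\Phi=(\psi,\tau):\Omega\to\C\times\C^{*}$ with $\Phi\circ F=T\circ\Phi$.
\end{prop}

\begin{proof}
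On $B_{M}$, \eqref{eq:step} and \eqref{eq:basin} give $\|\Phi_{n+1}-\Phi_{n}\|\le C_{M}(R_{M}+n/2)^{-2}$. So $\Phi_{n}$ converges uniformly on $B_{M}$. The limit $\Phi=(\psi,\tau)$ satisfies $\tau\neq0$ by \eqref{eq:basin}, and by \eqref{eq:follow}
\begin{equation}\label{eq:close}
\|\Phi-\kappa\|\le16C_{M}/\Re U\qquad\text{on }B_{M}.
\end{equation}
The identity $\Phi_{n+m}=T^{-m}\circ\Phi_{n}\circ F^{m}$ extends the convergence to $\Omega$ and gives $\Phi\circ F=T\circ\Phi$.

It remains to show that each $a\in\C\times\C^{*}$ has exactly one preimage. Take closed balls $D'\subset D\subset\C\times\C^{*}$ with centre $a$ and radii $r$ and $2r$. For a suitable $M$ and all large $n$ we have $\kappa^{-1}(T^{n}(D))\subseteq B_{M}$. So we can define on $D$
\[
g_{n}:=\Phi\circ F^{-n}\circ\kappa^{-1}\circ T^{n}=T^{-n}\circ(\Phi\circ\kappa^{-1})\circ T^{n}.
\]
By \eqref{eq:close}, $g_{n}$ tends to the identity uniformly on $D$. By Cauchy's estimates, $q\mapsto a+q-g_{n}(q)$ is a contraction of $D'$ into itself for large $n$. Hence there is exactly one $q_{n}\in D'$ with $g_{n}(q_{n})=a$, and in particular $a\in\Phi(\Omega)$.

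If $\Phi(p)=a$, then for large $n$ we have $\Phi_{n}(p)\in D'$ and $g_{n}(\Phi_{n}(p))=\Phi(p)=a$. Thus $\Phi_{n}(p)=q_{n}$ for all large $n$. Since $\Phi_{n}$ is injective, this determines $p$.
\end{proof}

\begin{cor}\label{cor:translation}
Write $\lambda=e^{2\pi i\alpha}$. Then $(\psi,e^{-2\pi i\alpha\psi}\tau):\Omega\to\C\times\C^{*}$ is a biholomorphism conjugating $F$ to $(z,w)\mapsto(z+1,w)$.
\end{cor}

\begin{proof}
This follows from $\psi\circ F=\psi+1$ and $\tau\circ F=\lambda\tau$.
\end{proof}

\section{Limit sets}\label{sec:limits}

\begin{prop}\label{prop:limits}
The limit maps on $\Omega$ are exactly the maps $(\zeta\tau,0)$ with $\zeta\in S^{1}$. Each has image $\cC^{*}$, and $\omega_{F}(\Omega)=\cC^{*}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:omega} and Proposition~\ref{prop:coordinates},
\[
F^{n}-(\lambda^{n}\tau,0)\to0
\]
locally uniformly on $\Omega$. As $\tau$ has no zeros, a subsequence $F^{n_{k}}$ converges, at one point or locally uniformly, if and only if $\lambda^{n_{k}}$ converges to some $\zeta\in S^{1}$. The limit is then $(\zeta\tau,0)$. Every $\zeta$ occurs because $\lambda$ is not a root of unity. Finally, $\tau(\Omega)=\C^{*}$.
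\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Automorphisms of the form \eqref{eq:form} exist by Proposition~\ref{prop:example}. For any of them, $\Omega$ is an invariant Fatou component satisfying (1), by Lemma~\ref{lem:omega} and Proposition~\ref{prop:fatou}. It satisfies (2) by Proposition~\ref{prop:limits}. Since $\omega_{F}(\Omega)=\cC^{*}$ and $\Omega\cap\cC=\emptyset$, the component is non-recurrent and $\cC\subseteq\partial\Omega$. The origin lies in the closure of $\cC^{*}$, and it is an isolated fixed point because $1$ is not an eigenvalue of $\Lambda$. With Corollary~\ref{cor:translation}, this shows that $\Omega$ is a parabolic cylinder biholomorphic to $\C\times\C^{*}$.
\end{proof}

\appendix

\section{The Siegel disc}\label{sec:disc}

The following is the classical majorant argument of Siegel and Brjuno (see \cite{Poe}), in its usual formulation by trees. We include it so that no step of the proof depends on a citation.

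\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Write $f(p)=\Lambda p+\sum_{k\ge2}f_{k}(p,\dots,p)$ with $k$-linear maps $f_{k}$. After conjugating by a homothety, we may assume $\|f_{k}\|\le1$. The equation for $\gamma(t)=\sum_{n\ge1}c_{n}t^{n}$, with $c_{1}=(0,1)$, is the recursion
\[
(\overline{\lambda}^{n}-\Lambda)c_{n}=\sum_{k\ge2}\ \sum_{n_{1}+\dots+n_{k}=n}f_{k}(c_{n_{1}},\dots,c_{n_{k}}),\qquad n\ge2.
\]
Let $d^{\pm}(n):=|\lambda^{n\pm1}-1|/2\in(0,1]$. The inverse of $\overline{\lambda}^{n}-\Lambda$ has norm at most $1/(d^{+}(n)d^{-}(n))$. Unfolding the recursion gives
\[
\|c_{n}\|\le\sum_{\text{trees}}\ \prod_{v}\frac{1}{d^{+}(\ell_{v})\,d^{-}(\ell_{v})}.
\]
The sum runs over the plane rooted trees with $n$ leaves in which every inner vertex has at least two children. The product runs over the inner vertices $v$, and $\ell_{v}$ is the number of leaves descending from $v$. Such a tree has fewer than $n$ inner vertices and fewer than $2n$ edges, so there are at most $16^{n}$ of them. It therefore suffices to show $\sum_{v}\log(1/d^{\pm}(\ell_{v}))=O(n)$, uniformly over the trees.

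Fix a tree, a sign and an integer $q\ge1$. Call an inner vertex $v$ \emph{marked} if $d^{\pm}(\ell_{v})<\delta(q)/4$. A marked vertex has $\ell_{v}\pm1>q$, so $\ell_{v}\ge q$. If $w$ is a marked proper descendant of a marked vertex $v$, then $\ell_{v}>\ell_{w}$ and $|\lambda^{\ell_{v}-\ell_{w}}-1|<\delta(q)$, so $\ell_{v}-\ell_{w}>q$.

Assign each leaf to its nearest marked ancestor, if it has one. The marked vertices, ordered by descent, form a forest. A vertex with at most one child in this forest receives at least $q$ leaves, so there are at most $n/q$ such vertices. In any forest, the vertices with two or more children are no more numerous than those with none. Hence at most $2n/q$ vertices are marked.

Every inner vertex satisfies either $d^{\pm}(\ell_{v})\ge\delta(1)/4$, or $\delta(2^{j+1})/4\le d^{\pm}(\ell_{v})<\delta(2^{j})/4$ for some $j\ge0$. Taking $q=2^{j}$, we obtain
\[
\sum_{v}\log\frac{1}{d^{\pm}(\ell_{v})}\le n\log\frac{4}{\delta(1)}+\sum_{j\ge0}\frac{2n}{2^{j}}\log\frac{4}{\delta(2^{j+1})},
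\]
which is $O(n)$ by \eqref{eq:brjuno}. So $\gamma$ converges near $0$.
\end{proof}

\begin{thebibliography}{BTBP20}

\bibitem[BTBP20]{BBP}
L. Boc~Thaler, F. Bracci, and H. Peters, \emph{Automorphisms of $\C^{2}$ with parabolic cylinders}, J. Geom. Anal. (2020), doi:10.1007/s12220-020-00403-4.

\bibitem[BTFP15]{BFP}
L. Boc~Thaler, J.~E. Forn{\ae}ss, and H. Peters, \emph{Fatou components with punctured limit sets}, Ergodic Theory Dynam. Systems \textbf{35} (2015), arXiv:1308.3407.

\bibitem[BRS21]{BRS}
F. Bracci, J. Raissy, and B. Stens{\o}nes, \emph{Automorphisms of $\C^{k}$ with an invariant non-recurrent attracting Fatou component biholomorphic to $\C\times(\C^{*})^{k-1}$}, J. Eur. Math. Soc. \textbf{23} (2021), 639--666.

\bibitem[BZ13]{BZ}
F. Bracci and D. Zaitsev, \emph{Dynamics of one-resonant biholomorphisms}, J. Eur. Math. Soc. \textbf{15} (2013), 179--200.

\bibitem[JL04]{JL}
D. Jupiter and K. Lilov, \emph{Invariant nonrecurrent Fatou components of automorphisms of $\C^{2}$}, Far East J. Dyn. Syst. \textbf{6} (2004), 49--65.

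\bibitem[LP14]{LP}
M. Lyubich and H. Peters, \emph{Classification of invariant Fatou components for dissipative H\'enon maps}, Geom. Funct. Anal. \textbf{24} (2014), 887--915.

\bibitem[P\"os86]{Poe}
J. P\"oschel, \emph{On invariant manifolds of complex analytic mappings near fixed points}, Exposition. Math. \textbf{4} (1986), 97--109.

\bibitem[Rep19a]{Rep2}
J. Reppekus, \emph{Periodic cycles of attracting Fatou components of type $\C\times(\C^{*})^{d-1}$ in automorphisms of $\C^{d}$}, arXiv:1905.13152.

\bibitem[Rep19b]{Rep}
J. Reppekus, \emph{Punctured parabolic cylinders in automorphisms of $\C^{2}$}, arXiv:1909.00765.

\bibitem[RR88]{RR}
J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^{n}$ to $\C^{n}$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem[Str68]{Strang}
G. Strang, \emph{On the construction and comparison of difference schemes}, SIAM J. Numer. Anal. \textbf{5} (1968), 506--517.

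\bibitem[Ued86]{Ueda}
T. Ueda, \emph{Local structure of analytic transformations of two complex variables I}, J. Math. Kyoto Univ. \textbf{26} (1986), 233--261.

\bibitem[Var00]{Var2}
D. Varolin, \emph{The density property for complex manifolds and geometric structures. II}, Internat. J. Math. \textbf{11} (2000), 837--847.

\bibitem[Var01]{Var1}
D. Varolin, \emph{The density property for complex manifolds and geometric structures}, J. Geom. Anal. \textbf{11} (2001), 135--160.

\end{thebibliography}

\end{document}
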